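# Derivation of a plate theory for parallelogram origami from 3d elasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the $\Gamma$-limit of periodic origami sheets with four parallelogram panels per cell, such as the Miura-ori and the eggbox. The period $\varepsilon$ and the panel thickness $h$ tend to zero with $\varepsilon^2\ll h\ll\varepsilon$, and the creases stay away from the flat and fully folded states. The panels may be three-dimensional nonlinearly elastic plates or bar-and-hinge elements. The limit is the plate theory proposed by Xu, Tobasco and Plucinsky.

## 1 Introduction

The continuum theory of parallelogram origami assigns to a deformation $u:S\to\mathbb R^3$ of a planar domain $S$ the energy
$$\int_S\sum_{a,b=0}^1 d_{ab}\,\kappa_{ab}^2\,dx. \tag{1}$$
The indices label the four panels of the unit cell. The constant $d_{ab}$ is the stiffness of a panel against twisting, and the twist $\kappa_{ab}$ is a linear function of $\nabla^2u$ with coefficients depending on $\nabla u$. Admissible deformations obey two constraints,
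$$(\nabla u)^T\nabla u=g(\theta),\qquad \partial_1^2u=\sigma(\theta)\,\partial_2^2u. \tag{2}$$
The first says that every cell follows the folding mechanism of the pattern, with a parameter $\theta$ that may vary in space. The second ties the curvatures of the sheet to its Poisson ratio. It is elliptic for the Miura-ori and hyperbolic for the eggbox.

The link between curvature and Poisson ratio was found in [SG, W]. The constraints were obtained by formal asymptotics in [NLM, NLW, NW], and the Miura equations are analyzed in [M]. Xu, Tobasco and Plucinsky [XTP] started from a bar-and-hinge energy. For smooth solutions of (2) they constructed sequences of deformations and computed their limiting energy. As they point out, this is one half of $\Gamma$-convergence. It leaves open whether other sequences have less energy. It also leaves open whether the $H^2$ solutions, on which the theory is posed in [XMP], can be reached at all.

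We settle both questions, the second on convex domains, for all these patterns and the whole range of stiffnesses in [XTP]; see Theorem 2.4. We also derive the theory from hinged three-dimensional elastic plates. The lower bound transfers to origami the method that Hornung, Neukamm and Velčić [HNV] devised for composite plates in the bending regime of [FJM1]. The upper bound requires a density theorem for the $H^2$ solutions of (2), analogous to those for isometric immersions in [P, H].

Section 2 sets up the model and states the results. Section 3 identifies the two-scale limits of the panel deformations. The main theorem is proved in Section 4 and the density theorem in Section 5.

## 2 General framework and main result

Throughout, $S\subset\mathbb R^2$ is a bounded Lipschitz domain, $Y=(0,1)^2$, and $a,b\in\{0,1\}$.

A state of the cell is a quadruple $P=(p_0,p_1,q_0,q_1)$ of vectors in $\mathbb R^3$. Its panel $(a,b)$ is the parallelogram spanned by $p_a$ and $q_b$. We set
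$$U=p_0+p_1,\quad V=q_0+q_1,\quad \theta=p_0\cdot p_1,\quad n_{ab}=\frac{p_a\wedge q_b}{|p_a\wedge q_b|},$$
$$\lambda_a=\det(p_a,q_0,q_1),\qquad \mu_b=\det(p_0,p_1,q_b),\qquad \sigma=\frac{\mu_0\mu_1}{\lambda_0\lambda_1}.$$
Fix a reference state $\bar P$ for which $\lambda_a$, $\mu_b$ and $U\wedge V$ are nonzero. Let $\mathcal N$ be the open set of states in which $U\wedge V\ne0$ and $\lambda_a,\mu_b$ have the same signs as in $\bar P$. These states share one mountain-valley assignment, and $\sigma$ has a fixed sign on $\mathcal N$. The *mechanism* is
$$\mathcal M=\{P\in\mathcal N:\ |p_a|=|\bar p_a|,\ |q_b|=|\bar q_b|,\ p_a\cdot q_b=\bar p_a\cdot\bar q_b\ \text{ for all }a,b\}.$$
On $\mathcal M$, both $\sigma$ and the Gram matrix $g$ of $(U,V)$ are functions of $\theta$, and $P$ is a smooth function of $(U,V)$; see Lemma 3.2. For example, take $\bar p_{0,1}=(1,0,\pm1)$. Then $\bar q_{0,1}=(\pm1,1,0)$ gives a Miura-ori, with $\sigma<0$, and $\bar q_{0,1}=(0,1,\pm1)$ gives an eggbox, with $\sigma>0$.

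The sheet consists of the cells $\varepsilon(k+Y)$, $k\in\mathbb Z^2$, that meet $S$. Let $S_\varepsilon$ be the interior of the union of their closures. A deformation is a map $u\in H^1(S_\varepsilon,\mathbb R^3)$. Its rescaled panels are
$$z_{k,ab}(y)=\varepsilon^{-1}u\big(\varepsilon k+\tfrac\varepsilon2((a,b)+y)\big),\qquad z_{k,ab}\in H:=H^1(Y,\mathbb R^3),$$
and its energy is
$$\mathcal E^{h,\varepsilon}(u)=\sum_k\sum_{a,b}\mathcal W^\gamma_{ab}(z_{k,ab}),\qquad \gamma=h/\varepsilon .$$
We write $\bar z_{ab}(y)=y_1\bar p_a+y_2\bar q_b$, and $\mathcal R_{ab}$ for the set of rigid motions of $\bar z_{ab}$.

**Assumption 2.1.** There are lower semicontinuous quadratic forms $Q_{ab}:H^1(Y)\to[0,\infty]$, vanishing on affine functions, for which
$$d_{ab}:=\inf\{Q_{ab}(w):\ w=y_1y_2\text{ on }\partial Y\} \tag{3}$$
is finite. For small $\gamma$ the functionals $\mathcal W^\gamma_{ab}:H\to[0,\infty]$ have the following properties, where we omit the indices $ab$.

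- **(FI)** $\mathcal W^\gamma$ is invariant under rigid motions.
- **(ND)** $\mathcal W^\gamma(z)\ge c\operatorname{dist}_H^2(z,\mathcal R)$, with $c>0$ independent of $\gamma$.
- **(LB)** If $\gamma_j\to0$, $t_j\downarrow0$ and $\psi_j\rightharpoonup\psi$ in $H$, then
$$\liminf_j t_j^{-2}\mathcal W^{\gamma_j}(\bar z+t_j\psi_j)\ge \hat Q(\psi).$$
Here $\hat Q(\psi)=Q(\psi\cdot\bar n)$ if the part of $\psi$ orthogonal to $\bar n$ is affine, and $\hat Q(\psi)=\infty$ otherwise.
- **(UB)** The infimum (3) is unchanged if $w$ is restricted to a certain space $X\subset C^\infty(\overline Y)$ containing the affine functions. As $\gamma\to0$ and $t/\gamma\downarrow0$,
$$\mathcal W^\gamma(\bar z+t\,w\,\bar n+t^2\psi)\le t^2Q(w)+o(t^2),$$
uniformly for $w$ and the components of $\psi$ in bounded subsets of finite-dimensional subspaces of $X$.

Lemma 4.1 verifies the assumption for the following two models.

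*(A) Three-dimensional panels.* Let $W$ be a frame indifferent Borel function with $W\ge c\operatorname{dist}^2(\cdot,SO(3))$ and $W(\mathrm{Id}+G)=Q_3(G)+o(|G|^2)$ for a quadratic form $Q_3$. Identify $Y$ affinely with a parallelogram $\omega_{ab}\subset\mathbb R^2$ congruent to $\bar z_{ab}(Y)$. With $I=(-\frac12,\frac12)$ and $\nabla_\gamma=(\partial_1,\partial_2,\gamma^{-1}\partial_3)$, set
$$\mathcal W^\gamma_{ab}(z)=\inf\Big\{\gamma^{-2}\int_{\omega_{ab}\times I}W(\nabla_\gamma v)\,dx:\ v\in H^1,\ \int_Iv\,dx_3=z\Big\}.$$
Then $h^3\mathcal E^{h,\varepsilon}$ is the elastic energy of plates of size $\varepsilon$ and thickness $h$ whose thickness averages agree along the creases. Here
$$Q_{ab}(w)=\frac1{12}\int_{\omega_{ab}}Q_2(\nabla^2w),\qquad Q_2(A)=\min_{d\in\mathbb R^3}Q_3(A+d\otimes e_3),$$
with $Q_{ab}=\infty$ outside $H^2$.

*(B) Bars and hinges.* The energy is finite only if $z$ is the bilinear interpolation of its four corners. It equals $\gamma^{-2}$ times the sum of the squared strains of the four sides and two diagonals, plus a function $\Phi_{ab}\ge0$ of the two fold angles about the diagonals. We assume that $\Phi_{ab}$ is smooth and has a nondegenerate minimum $\Phi_{ab}(0)=0$.

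**Assumption 2.2.** As $h\to0$, the period $\varepsilon=\varepsilon(h)$ satisfies $h/\varepsilon\to0$ and $\varepsilon^2/h\to0$.

Near a flat state the pattern can switch to other mechanisms. Like [XTP], we exclude this. The *slope* of a curve $f:(0,1)\to\mathbb R^3$ is $12\int_0^1(s-\frac12)f(s)\,ds$; for affine $f$ it equals $f(1)-f(0)$. Let $\hat P_k$ consist of the slopes of the four creases at the center of cell $k$. Thus $\hat p_a$ is the slope of $z_{k,a0}(\cdot,1)$, and $\hat q_b$ is that of $z_{k,0b}(1,\cdot)$. A sequence $(u^h)$ is *nondegenerate* if all its $\hat P_k$ lie in one compact set $K\subset\mathcal N$, independent of $h$.

**Definition 2.3.** The class $\mathcal A(S)$ consists of all $u\in H^2(S,\mathbb R^3)$ such that

- $\nabla u=(U,V)$ for a map $P$ from $S$ into a compact subset of $\mathcal M$, and
- $\partial_1^2u=\sigma(\theta)\partial_2^2u$.

The twists of $u$ are defined by $\partial_2p_a=\kappa_{a0}n_{a0}+\kappa_{a1}n_{a1}$. We let $\mathcal E(u)$ be given by (1) on $\mathcal A(S)$, and $\mathcal E(u)=\infty$ otherwise.

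The twists are well defined because $\partial_2p_a\perp p_a$, and $n_{a0},n_{a1}$ form a basis of $p_a^\perp$.

**Theorem 2.4.** *Let Assumptions 2.1 and 2.2 hold.*

*(i) (Lower bound.) If $(u^h)$ is nondegenerate and $u^h\to u$ in $L^2(S,\mathbb R^3)$, then*
$$\liminf_{h\to0}\mathcal E^{h,\varepsilon}(u^h)\ge\mathcal E(u).$$

*(ii) (Upper bound.) Let $S$ be convex and $u\in\mathcal A(S)$. There is a nondegenerate sequence $u^h\to u$ in $L^2(S,\mathbb R^3)$ with*
$$\lim_{h\to0}\mathcal E^{h,\varepsilon}(u^h)=\mathcal E(u).$$
*For $K$ one may take any compact neighborhood in $\mathcal N$ of the essential range of $P$.*

The accompanying compactness statement is as follows.

**Theorem 2.5.** *Under the same assumptions, let $(u^h)$ be nondegenerate with bounded energy. After subtracting constants, a subsequence converges weakly in $H^1(S,\mathbb R^3)$ to some $u\in\mathcal A(S)$.*

In [HNV] the deformation gradient is approximated by rotations that are constant on the cells of the material lattice. The energy is linearized around them, and the compatibility of neighboring cells determines the two-scale limit of the remainder. We do the same with $\mathcal M$ in place of $SO(3)$. For a plate, the variation of the approximation from cell to cell produces a skew-symmetric term, which the energy does not see. For origami, the corresponding term prescribes the twist of each panel. It yields both the energy and the second constraint in (2).

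*Remarks.*

(i) In (B), multiplying the stretching term by a constant does not change the limit. Hence the results hold for every stretching energy that dominates a positive multiple of it and is dominated by another multiple at small strains. This covers the energies of [XTP] when their densities are quadratically coercive and boundary bars are counted. Their range $\alpha_s\in(-4,-2)$ is the power law case $h=\varepsilon^{-\alpha_s/2}$ of Assumption 2.2.

(ii) One may add an energy $\varepsilon^2\Psi(z,z')$ for each crease. Here $\Psi$ is a bounded, frame indifferent function of the two adjacent panels that is continuous at rigid panels. By Proposition 3.1(a) and bounded convergence, this adds a continuous perturbation of the form $\int_Sf(\theta)$. The weaker crease energy of [XTP] vanishes in the limit.

(iii) Convexity of $S$ is used only for density; Lemma 4.4 holds on any Lipschitz domain. We do not treat boundary conditions, self-contact, or the endpoint regimes $h\sim\varepsilon$ and $h\sim\varepsilon^2$.

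## 3 Two-scale limits of the panel deformations

We describe two-scale limits by unfolding [CDG], that is, as weak limits of functions of $x$ with values in $H$. The notation $f\equiv f'$ means that $f-f'$ is independent of $y$.

**Proposition 3.1.** *Let $(u^h)$ be nondegenerate with bounded energy. There are maps $P^h$ into a fixed compact subset of $\mathcal M$ and maps $\phi^h_{ab}$ into $H$, all constant on cells, such that*
$$z_{k,ab}(y)\equiv y_1p_a^h+y_2q_b^h+\varepsilon\phi^h_{ab}(y)\qquad\text{on cell }k. \tag{4}$$
*Along a subsequence the following holds.*

*(a) $P^h\to P$ in $L^2(S)$ and $\phi^h_{ab}\rightharpoonup\phi_{ab}$ in $L^2(S,H)$. Moreover $P\in H^1(S)$, and up to constants $u^h\rightharpoonup u$ in $H^1(S)$, where $\nabla u=(U,V)$.*

*(b) For almost every $x$,*
$$\begin{aligned}\phi_{0b}(1,y_2)-\phi_{1b}(0,y_2)&\equiv0,&\qquad \phi_{1b}(1,y_2)-\phi_{0b}(0,y_2)&\equiv y_2\,\partial_1q_b,\\ \phi_{a0}(y_1,1)-\phi_{a1}(y_1,0)&\equiv0,& \phi_{a1}(y_1,1)-\phi_{a0}(y_1,0)&\equiv y_1\,\partial_2p_a.\end{aligned} \tag{5}$$

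*(c) Suppose that the part of each $\phi_{ab}$ orthogonal to $n_{ab}$ is affine in $y$. Then $u\in\mathcal A(S)$, and on $\partial Y$ the function $\phi_{ab}\cdot n_{ab}$ equals $\kappa_{ab}y_1y_2$ up to an affine function.*

We need two geometric lemmas. The first is essentially known, cf. [XTP].

**Lemma 3.2.** *(i) The eight equations defining $\mathcal M$ have independent differentials on $\mathcal N$.*

*(ii) On $\mathcal M$, the state $P$ is a smooth function of each of the pairs $(p_0,p_1)$, $(q_0,q_1)$ and $(U,V)$. There are an open set $\Theta\subset\mathbb R$ and a smooth map $P^*$ on $\Theta$, with $U^*,V^*\perp e_3$, such that $(R,\theta)\mapsto RP^*(\theta)$ is a diffeomorphism from $SO(3)\times\Theta$ onto $\mathcal M$.*

*(iii) $g_{11}'=2$, $g_{12}'=0$ and $g_{11}'+\sigma g_{22}'=0$.*

*Proof.* (i) A linear relation among the differentials gives, for each $a$, a linear relation among the independent vectors $p_a,q_0,q_1$. So only the differentials of $|q_b|^2$ can occur in it, and these are independent.

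(ii) Given $p_0$ and $p_1$, the vector $q_b$ is determined by $q_b\cdot p_0$, $q_b\cdot p_1$, $|q_b|$ and the sign of $\mu_b$. The dependence is smooth since $\mu_b\ne0$. The same holds with $p$ and $q$ exchanged. The pair $(p_0,p_1)$ is determined by $\theta$ up to a rotation. Finally, $|U|^2=|\bar p_0|^2+|\bar p_1|^2+2\theta$ determines $\theta$, and then $(U,V)$ determines the rotation.

(iii) The first two identities are immediate. Cramer's rule gives
$$\lambda_1p_0-\lambda_0p_1+\mu_1q_0-\mu_0q_1=0. \tag{6}$$
So $\ell=(\lambda_1,-\lambda_0,\mu_1,-\mu_0)$ is a null vector of the Gram matrix $\Gamma(\theta)$ of $P$, and $\ell\cdot\Gamma'\ell=0$. Only the entries $p_0\cdot p_1$ and $q_0\cdot q_1$ vary. Hence $g_{22}'=2(q_0\cdot q_1)'=-2/\sigma$. ∎

**Lemma 3.3.** *Let $P\in H^1(S)$ take values in a compact subset of $\mathcal M$. Define $\kappa$ and $\kappa'$ by*
$$\partial_2p_a=\sum_b\kappa_{ab}n_{ab},\qquad \partial_1q_b=\sum_a\kappa'_{ab}n_{ab}.$$
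*Then $\kappa=\kappa'$ if and only if $\partial_1V=\partial_2U$ and $\partial_1U=\sigma\partial_2V$.*

*Proof.* Let $k_{ab}=\kappa_{ab}/|p_a\wedge q_b|$, define $k'$ likewise, and put $\delta=k'-k$. Since the products $p_a\cdot q_b$ are constant,
$$\partial_1U\cdot q_b=-U\cdot\partial_1q_b=(k'_{0b}-k'_{1b})\mu_b,$$
$$p_a\cdot\partial_2q_1=-k_{a0}\lambda_a,\qquad p_a\cdot\partial_2q_0=k_{a1}\lambda_a .$$
Multiplying (6) by $\partial_2q_1$ and by $\partial_2q_0$ now gives $\sigma\,\partial_2V\cdot q_b=(k_{0b}-k_{1b})\mu_b$. Thus $r=\partial_1U-\sigma\partial_2V$ satisfies the first of the identities
$$r\cdot q_b=(\delta_{0b}-\delta_{1b})\mu_b,\qquad r\cdot p_a=\sigma(\delta_{a1}-\delta_{a0})\lambda_a .$$
The second follows by exchanging the two directions. Hence $r=0$ if and only if all four $\delta_{ab}$ are equal. In that case
$$\partial_1V-\partial_2U=\sum_{a,b}\delta_{ab}\,p_a\wedge q_b=\delta_{00}\,U\wedge V,$$
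which vanishes if and only if $\delta=0$. ∎

*Proof of Proposition 3.1.* **Step 1.** Let $r_k^2=\sum_{a,b}\operatorname{dist}_H^2(z_{k,ab},\mathcal R_{ab})$. By (ND), $\sum_kr_k^2\le C$.

The vectors $\hat p_a$ and $\hat q_b$ are slopes of two sides of panel $(a,b)$. By the trace theorem they lie within $Cr_k$ of the sides of a nearest rigid panel. So $\hat P_k$ satisfies the equations of $\mathcal M$ up to an error $Cr_k$.

By Lemma 3.2(i) and the compactness of $K$, there is $P_k$ in a fixed compact subset of $\mathcal M$ with $|P_k-\hat P_k|\le Cr_k$. Set $P^h=P_k$ on cell $k$, and define $\phi^h_{ab}$ by (4), with mean zero over $Y$. Then $\varepsilon\|\phi^h_{ab}\|_H\le Cr_k$ on cell $k$. Hence $\phi^h_{ab}$ is bounded in $L^2(S,H)$, and we may assume that it converges weakly.

**Step 2.** The slope of the crease between panel $(1,b)$ of cell $k$ and panel $(0,b)$ of cell $k+e_1$ is within $C(r_k+r_{k+e_1})$ of the vector $q_b^h$ of either cell. By Lemma 3.2(ii),
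$$|P_{k+e_1}-P_k|\le C(r_k+r_{k+e_1}),$$
and similarly in the direction $e_2$. The difference quotients of $P^h$ with step $\varepsilon$ are therefore bounded in $L^2(S')$ for $S'\Subset S$, with a bound independent of $S'$.

Since $P^h$ is bounded and constant on cells, a subsequence converges in $L^2(S)$ to some $P\in H^1(S)$. The difference quotients converge weakly in $L^2_{\rm loc}$ to $\nabla P$.

On the panels of type $(a,b)$ we have $\nabla u^h=2(p_a^h,q_b^h)$, up to an error $O(\varepsilon)$ in $L^2$. Hence $\nabla u^h\rightharpoonup(U,V)$, which proves (a).

**Step 3.** The traces of adjacent panels agree. By (4), this gives $\phi^h_{0b}(x;1,y_2)\equiv\phi^h_{1b}(x;0,y_2)$ and
$$\phi^h_{1b}(x;1,y_2)-\phi^h_{0b}(x+\varepsilon e_1;0,y_2)\equiv y_2\,\frac{q_b^h(x+\varepsilon e_1)-q_b^h(x)}{\varepsilon}.$$
The shift by $\varepsilon e_1$ does not affect weak limits. This proves the first line of (5), and the second is analogous.

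**Step 4.** In the situation of (c), $\phi_{ab}$ is the sum of $w_{ab}n_{ab}$ and an affine map, where $w_{ab}=\phi_{ab}\cdot n_{ab}$. By (5), the function
$$w_{0b}(1,\cdot)\,n_{0b}-w_{1b}(0,\cdot)\,n_{1b}$$
is affine. The normals $n_{0b}$ and $n_{1b}$ are independent because $\mu_b\neq0$, so both scalar traces are affine. The other relations in (5) show in the same way that $w_{ab}$ is affine on every side of $Y$.

A function in $H^{1/2}(\partial Y)$ has no jumps. Hence, up to an affine function, $w_{ab}=\tilde\kappa_{ab}y_1y_2$ on $\partial Y$ for some $\tilde\kappa_{ab}(x)$. Adding the two relations in each line of (5) gives
$$\partial_1q_b=\sum_a\tilde\kappa_{ab}n_{ab},\qquad \partial_2p_a=\sum_b\tilde\kappa_{ab}n_{ab}.$$
So $\tilde\kappa=\kappa=\kappa'$, and $u\in\mathcal A(S)$ by Lemma 3.3. ∎

## 4 Proof of Theorem 2.4

We begin with two lemmas on the panel energies.

**Lemma 4.1.** *The models (A) and (B) satisfy Assumption 2.1.*

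*Proof.* (FI) is clear in both cases.

(A) We follow [FJM1, FJM2], in coordinates with $\bar z(x')=(x',0)$. Let $D^2=\int\operatorname{dist}^2(\nabla_\gamma v,SO(3))$. By [FJM2, Theorem 6] there are $R:\omega\to SO(3)$, $\tilde R\in H^1(\omega)$ and a constant rotation $R_0$ with
$$\|\nabla_\gamma v-R\|_{L^2}+\|R-\tilde R\|_{L^2}+\gamma\|\nabla\tilde R\|_{L^2}+\gamma\|\nabla_\gamma v-R_0\|_{L^2}\le CD .$$
The last term and Poincaré's inequality give (ND).

For (LB), take almost optimal $v_j$. We may assume $D_j\le Ct_j\gamma_j$. Averaging in $x_3$ shows that the first two columns of $(R_j-\mathrm{Id})/t_j$ equal $\nabla\psi_j+O(\gamma_j)$ in $L^2$. Hence $(R_j-\mathrm{Id})/t_j$ is bounded in $L^2$. By the bounds on $\tilde R_j$, a subsequence converges in $L^2$ to a skew-symmetric field $A\in H^1$, whose first two columns are $\nabla\psi$.

It follows that the tangential part of $\psi$ is an infinitesimal rigid motion, that $w=\psi_3\in H^2$, and that $Ae_3=-(\nabla w,0)$.

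Let $G$ be a weak limit of $G_j=(R_j^T\nabla_{\gamma_j}v_j-\mathrm{Id})/(t_j\gamma_j)$. For $i=1,2$,
$$\partial_3(R_jG_je_i)=\partial_i\big[t_j^{-1}(\gamma_j^{-1}\partial_3v_j-e_3)\big]\to\partial_iAe_3$$
in distributions. So the upper left block of $G$ is $G_0(x')-x_3\nabla^2w$. Taylor expansion of $W$ on the set $\{|G_j|\le(t_j\gamma_j)^{-1/2}\}$ and convexity of $Q_3$ bound the lower limit from below by
$$\int Q_3(G)\ge\frac1{12}\int Q_2(\nabla^2w).$$

For (UB), take $X=C^\infty(\overline Y)$. This is allowed because finite sine series are dense in $H^2\cap H_0^1(Y)$. For $z=\bar z+twe_3+t^2\psi$ set
$$v=z+\gamma x_3\big(e_3-t(\nabla w,0)\big)+t\gamma^2\big(\tfrac{x_3^2}2-\tfrac1{24}\big)d,$$
where $d$ is the optimal vector for $Q_2(-\nabla^2w)$. The thickness average of $v$ is $z$. Since $t^2=o(t\gamma)$, there is a skew-symmetric field $A$ with
$$e^{-tA}\nabla_\gamma v=\mathrm{Id}+t\gamma x_3(-\nabla^2w+d\otimes e_3)+o(t\gamma).$$
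This gives (UB).

(B) Let $X$ be the space of bilinear functions. Let $Q(w)$ be the second-order term of $\Phi$ along $\bar z+tw\bar n$ for $w\in X$, and $\infty$ otherwise. The six linearized strains vanish exactly when the tangential displacement is an infinitesimal rigid motion. The linearized fold angles are nonzero multiples of the coefficient of $y_1y_2$ in the normal displacement.

Taylor expansion in finite dimensions now gives (LB), (UB), and (ND) near $\mathcal R$. Away from $\mathcal R$, (ND) holds because the stretching term vanishes only on $\mathcal R$ and grows quadratically. ∎

**Lemma 4.2.** *If $\psi^h\rightharpoonup\psi$ in $L^2(S,H)$, with $\psi^h$ constant on cells, then*
$$\liminf_{h\to0}\int_S\varepsilon^{-2}\mathcal W^\gamma_{ab}(\bar z_{ab}+\varepsilon\psi^h)\,dx\ge\int_S\hat Q_{ab}(\psi)\,dx.$$

*Proof.* The functional $\hat Q_{ab}$ is convex and lower semicontinuous on the separable space $H$, and it vanishes at $0$. So it is the supremum of countably many continuous affine functions $\ell_i$ with $\ell_i(0)\le0$, one of which is zero.

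Fix $M$ and $N$. By (LB) and weak compactness of balls, for small $h$ we have
$$\varepsilon^{-2}\mathcal W_{ab}^\gamma(\bar z_{ab}+\varepsilon\phi)\ge\ell_i(\phi)-1/M\qquad\text{whenever }i\le N,\ \|\phi\|_H\le M.$$
Choose a measurable $i(x)\le N$ that maximizes $\ell_i(\psi(x))$. The set $\{\|\psi^h\|_H>M\}$ contributes at most $C_N/M$ to $\int\ell_{i(x)}(\psi^h)$. The lower limit is therefore at least
$$\int_S\max_{i\le N}\ell_i(\psi)\,dx-C_N/M.$$
Let $M\to\infty$ and then $N\to\infty$. ∎

*Proof of Theorem 2.5 and of Theorem 2.4 (lower bound).* We may pass to a subsequence with bounded energy that realizes the lower limit, and apply Proposition 3.1.

Let $R^h_{ab}$ be the rotation that takes $(\bar p_a,\bar q_b)$ to $(p^h_a,q^h_b)$. These rotations converge in $L^2$ to some $R_{ab}$, so
$$\psi^h_{ab}:=(R^h_{ab})^T\phi^h_{ab}\rightharpoonup R_{ab}^T\phi_{ab}.$$
By (FI) and (4), the panel energies equal $\mathcal W^\gamma_{ab}(\bar z_{ab}+\varepsilon\psi^h_{ab})$. Lemma 4.2 gives
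$$\liminf_{h\to0}\mathcal E^{h,\varepsilon}(u^h)\ge\sum_{a,b}\int_S\hat Q_{ab}(R_{ab}^T\phi_{ab})\,dx .$$
The right-hand side is finite, so Proposition 3.1(c) applies. Hence $u\in\mathcal A(S)$. By (3), and because $Q_{ab}$ ignores affine functions, the integrand is at least $d_{ab}\kappa_{ab}^2$. ∎

For the upper bound, the admissible strain $h$ may be barely larger than $\varepsilon^2$. We reach that accuracy for smooth solutions of (2), and then use the following result, proved in Section 5.

**Proposition 4.3.** *Let $S$ be convex and $u\in\mathcal A(S)$. There are smooth maps $u_j$, each of class $\mathcal A$ on a neighborhood of $\overline S$, with $u_j\to u$ in $H^2(S)$. The distance of $P_j$ from the essential range of $P$ tends to zero uniformly on $\overline S$.*

Recovery sequences for smooth solutions were first constructed in [XTP] for model (B). We give an explicit formula that serves both models.

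**Lemma 4.4.** *Let $u$ be smooth and of class $\mathcal A$ on a neighborhood of $\overline S$, and let $\eta>0$. There are deformations $u^h\to u$ uniformly, with $\hat P_k=P(\varepsilon k)+O(\varepsilon)$ and*
$$\limsup_{h\to0}\mathcal E^{h,\varepsilon}(u^h)\le\mathcal E(u)+\eta.$$

*Proof.* Let $T_{ab}=\kappa_{ab}n_{ab}$. By Lemma 3.3, $\partial_2p_a=T_{a0}+T_{a1}$ and $\partial_1q_b=T_{0b}+T_{1b}$. At the vertex $\frac\varepsilon2(i,j)$ define
$$u^h=u-\frac\varepsilon4\Big((-1)^i(p_0-p_1)+(-1)^j(q_0-q_1)\Big)+\frac{\varepsilon^2}{16}(-1)^{i+j}(T_{00}-T_{01}-T_{10}+T_{11}).$$
Let $a,b$ be the parities of $i,j$. Expanding about the midpoint of the edge from $(i,j)$ to $(i+1,j)$, we find that the increment of $u^h/\varepsilon$ along this edge is
$$p_a-\tfrac\varepsilon4(T_{ab}-T_{a,1-b})+O(\varepsilon^2).$$
The analogous formula holds in the other direction.

Now evaluate all fields at the center of a panel of type $(a,b)$. Up to errors $O(\varepsilon^2)$, its lower and upper edge vectors are $p_a\mp\frac\varepsilon2T_{ab}$, and its left and right edge vectors are $q_b\mp\frac\varepsilon2T_{ab}$.

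Choose $w_{ab}\in X$ almost optimal in (3). Denote the corners of the rescaled panel by $z^{00},z^{10},z^{01},z^{11}$, and fill it in by
$$z(y)=z^{00}+y_1(z^{10}-z^{00})+y_2(z^{01}-z^{00})+w_{ab}(y)\,(z^{11}-z^{10}-z^{01}+z^{00}).$$
This map is affine on each side, so the panels fit together. Moreover
$$z(y)\equiv y_1p_a+y_2q_b+\varepsilon\kappa_{ab}\big(w_{ab}(y)-\tfrac{y_1+y_2}2\big)n_{ab}+O(\varepsilon^2),$$
where the components of the remainder lie in the span of $y_1$, $y_2$ and $w_{ab}$.

Since $\varepsilon/\gamma=\varepsilon^2/h\to0$, (FI) and (UB) bound the panel energy by $\varepsilon^2\kappa_{ab}^2Q_{ab}(w_{ab})+o(\varepsilon^2)$, uniformly. Summing over the panels proves the lemma. ∎

*Proof of Theorem 2.4 (upper bound).* Take $u_j$ from Proposition 4.3. The twists are linear in $\nabla^2u$, with coefficients continuous in $P$, so $\mathcal E(u_j)\to\mathcal E(u)$. Apply Lemma 4.4 to $u_j$ with $\eta=1/j$. For large $j$ and small $h$, all $\hat P_k$ lie in the prescribed set $K$. A diagonal sequence converges to $u$, and the upper limit of its energy is at most $\mathcal E(u)$. Part (i) gives equality. ∎

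## 5 Proof of Proposition 4.3

Assume $0\in S$. The dilations $s^{-1}u(s\,\cdot)$ preserve (2) and converge to $u$ in $H^2(S)$ as $s\uparrow1$. We may therefore assume that $u\in\mathcal A(S_6)$, where $S\Subset S_1\Subset\dots\Subset S_6$ are convex open sets.

*Proof in the case $\sigma<0$.* Each component of $U$ is an $H^1$ solution of the uniformly elliptic equation
$$\partial_1(|\sigma|^{-1}\partial_1U)+\partial_2^2U=0.$$
By De Giorgi's theorem, $U$ is locally Hölder continuous. The coefficient is a smooth function of $|U|^2$, so Schauder estimates and bootstrapping show that $U$ is smooth [GT]. Then $V$ is smooth as well, since $\nabla V=(\partial_2U,\sigma^{-1}\partial_1U)$. Thus $u$ itself is smooth in $S_6$. ∎

For $\sigma>0$ there is no such regularity. We pass to characteristic coordinates weighted by the size of $\nabla^2u$, an idea used by Bressan and Zheng [BZ] for a variational wave equation. In these coordinates $\nabla u$ is Lipschitz, and the map back to $S$ solves a linear system. We perturb this map to make it nondegenerate, and then smooth the whole solution.

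*Proof in the case $\sigma>0$.* Let $c=\sqrt{\sigma(\theta)}$. It belongs to $H^1$ and lies between positive constants $c_0$ and $c_1$. Put
$$\partial_\pm=\partial_1\pm c\,\partial_2,\qquad L_\pm f=\partial_1f\pm\partial_2(cf).$$
The equations $\partial_1V=\partial_2U$ and $\partial_1U=c^2\partial_2V$ are equivalent to
$$\partial_\pm U=\pm c\,\partial_\pm V. \tag{7}$$
Let $v_\pm=\partial_\mp V=\partial_2U\mp c\,\partial_2V$ and $m_\pm=(1+|v_\pm|^2)^{1/2}$. Since $c$ is a function of $|U|^2$,
$$|\partial_\mp U|+|\partial_\mp V|+|\partial_\mp c|\le Cm_\pm. \tag{8}$$

**Step 1.** We construct $\rho_\pm$ on $S_5$ with
$$L_\pm\rho_\pm=0,\qquad C^{-1}m_\pm\le\rho_\pm\le Cm_\pm. \tag{9}$$
From $\mp cv_\pm=\partial_1U\mp c\,\partial_1V$ we obtain
$$\pm L_\pm v_\pm=\partial_2c\,\partial_1V-\partial_1c\,\partial_2V=\frac1{2c}\big(\partial_+c\,\partial_-V-\partial_-c\,\partial_+V\big).$$
By (8), this is bounded by $Cm_+m_-\in L^1$.

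Let $\eta_j$ be nonnegative mollifiers and $v^j=v_+*\eta_j$. The commutator lemma [DL, Lemma II.1] states that
$$L_+(f*\eta_j)-(L_+f)*\eta_j\to0\quad\text{in }L^1_{\rm loc}$$
whenever $c\in H^1_{\rm loc}$ and $f\in L^2_{\rm loc}$. For $m^j=(1+|v^j|^2)^{1/2}$ we have
$$L_+m^j=\frac{v^j\cdot L_+v^j+\partial_2c}{m^j}.$$
Hence $L_+m^j\to L_+m_+$ in $L^1_{\rm loc}$, and $|L_+m_+|\le Cm_+m_-$. In the same way, $|L_-m_-|\le Cm_+m_-$.

Choose $\chi\in C_c^\infty(S_6,[0,1])$ equal to $1$ near $\overline S_5$. Set $n=\chi m_-$ and $F=\chi\,(L_+m_+)/m_+$, both extended by zero. Then $|F|\le Cn$ and $L_-n\in L^1(\mathbb R^2)$.

Let $\Gamma$ be a smooth nondecreasing function. Integrating $(L_-n)*\eta_j$ over $\{x_2<\Gamma(x_1)\}$ gives
$$\int_{\mathbb R}\big(\Gamma'\,n*\eta_j+(cn)*\eta_j\big)(x_1,\Gamma(x_1))\,dx_1\le\|L_-n\|_{L^1}.$$
Both terms are nonnegative and $c\ge c_0$. So the integral of $|F*\eta_j|$ along the graph of $\Gamma$ is bounded independently of $\Gamma$ and $j$.

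Choose smooth $c^j:\mathbb R^2\to[0,c_1]$ with $\|c^j-c\|_{H^1(S_5)}\|m^j\|_{H^1(S_5)}\to0$. Let $f^j$ solve
$$\partial_1f^j+c^j\partial_2f^j=F*\eta_j,\qquad f^j=0\ \text{ for }x_1\ll0.$$
The characteristics are nondecreasing graphs, so $|f^j|\le C$. The functions $\rho^j=m^je^{-f^j}$ satisfy
$$\partial_1\rho^j+\partial_2(c^j\rho^j)=e^{-f^j}\big(L_+m^j+\partial_2((c^j-c)m^j)-m^j\,F*\eta_j\big),$$
and the right-hand side tends to zero in $L^1(S_5)$. Any weak $L^2$ limit $\rho_+$ of $\rho^j$ satisfies (9). The construction of $\rho_-$ is symmetric.

**Step 2.** By (9) there is $\Xi=(\xi,\zeta)\in H^1(S_5,\mathbb R^2)$ with
$$\nabla\xi=\rho_+(c,-1),\qquad\nabla\zeta=\rho_-(c,1).$$
Its Jacobian $2c\rho_+\rho_-$ is positive. A planar $H^1$ map with positive Jacobian is continuous, is differentiable almost everywhere, and maps null sets to null sets; see [HK].

Along a segment of nonnegative slope, $\zeta$ is monotone with derivative bounded away from zero. Along any other segment the same is true of $\xi$. By convexity,
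$$|\Xi(x)-\Xi(x')|\ge C^{-1}|x-x'|.$$
Thus the sets $\Omega_i=\Xi(S_i)$, $i\le5$, are open and simply connected, and $Z=\Xi^{-1}$ is Lipschitz.

We now regard all fields as functions of $(\xi,\zeta)$. With $A=(2\sqrt c\,\rho_+)^{-1}$ and $B=(2\sqrt c\,\rho_-)^{-1}$,
$$Z_\xi=A\,(c^{-1/2},-c^{1/2}),\qquad Z_\zeta=B\,(c^{-1/2},c^{1/2}),\qquad\det\nabla Z=2AB. \tag{10}$$
For bounded $f\in H^1(S_5)$ the chain rule holds:
$$f_\xi=c^{-1/2}A\,\partial_-f,\qquad f_\zeta=c^{-1/2}B\,\partial_+f.$$
This follows by smooth approximation, because $\int|\nabla(f\circ Z)|\le C\int|\nabla f|\,|\nabla\Xi|$. By (7), (8) and (9), the fields $U$ and $V$ have bounded gradient on $\Omega_5$, and
$$U_\xi=-cV_\xi,\qquad U_\zeta=cV_\zeta. \tag{11}$$
Since $c$ is now locally Lipschitz, the identity $Z_{\xi\zeta}=Z_{\zeta\xi}$ is equivalent to
$$A_\zeta=-\frac{c_\xi}{2c}B,\qquad B_\xi=-\frac{c_\zeta}{2c}A. \tag{12}$$
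Finally, a change of variables gives
$$\int_{\Omega_5}\Big(\frac AB+\frac BA\Big)=\int_{S_5}2c\,(\rho_+^2+\rho_-^2)<\infty. \tag{13}$$

**Step 3.** We replace $(A,B)$ by a uniformly positive solution of (12).

By (12) and (13), $A_\zeta/A\in L^1(\Omega_5)$. Hence, for almost every $\xi$, the function $A(\xi,\cdot)$ is continuous and, by Gronwall's lemma, strictly positive on the slice of $\Omega_5$. It is therefore bounded away from zero on the slice of $\Omega_4$.

Let $E$ be the set of $\xi$ for which the essential infimum of $A$ on that slice is less than $s$. Define a set $E'$ of values of $\zeta$ in the same way, using $B$. Then $|E|+|E'|\to0$ as $s\to0$.

On a square $(-L,L)^2\supset\overline\Omega_4$ consider the system
$$\hat A=-\int_{-L}^\zeta 1_{\Omega_4}\frac{c_\xi}{2c}\,(1_{E'}+\hat B)\,d\zeta',\qquad \hat B=-\int_{-L}^\xi 1_{\Omega_4}\frac{c_\zeta}{2c}\,(1_E+\hat A)\,d\xi'.$$
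In the norm $\|e^{-N(\xi+\zeta)}f\|_\infty$, integration in either variable has operator norm at most $1/N$. Taking $N$ large, we obtain a solution with
$$\|\hat A\|_\infty+\|\hat B\|_\infty\le C(|E|+|E'|),$$
where $C$ is independent of $s$. Fix $s$ so that the right-hand side is at most $\frac12$.

For $0<\delta\le s$, the functions
$$A^\delta=A+\delta(1_E+\hat A),\qquad B^\delta=B+\delta(1_{E'}+\hat B)$$
solve (12) on $\Omega_4$. If $\xi\in E$, then $A^\delta\ge A+\delta/2$. Otherwise $A\ge\delta$ and $A^\delta\ge A/2$. In both cases
$$\tfrac14(A+\delta)\le A^\delta\le2(A+\delta),$$
and likewise for $B$. In particular,
$$A^\delta,B^\delta\ge\frac\delta4,\qquad \frac{A^\delta}{B^\delta}+\frac{B^\delta}{A^\delta}\le8\Big(2+\frac AB+\frac BA\Big). \tag{14}$$

**Step 4.** We rewrite (11) as a system without constraints. Write $P=RP^*(\theta)$, and define angular velocities by $R^TR_\xi=\omega^-\wedge\cdot$ and $R^TR_\zeta=\omega^+\wedge\cdot$.

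Let $\tau_\pm(\theta)=U^*\mp cV^*$. By Lemma 3.2(iii), the vector $U^{*\prime}\mp cV^{*\prime}$ is orthogonal to $\tau_\pm$. It is also orthogonal to $e_3$. So it equals $-\nu_\pm e_3\wedge\tau_\pm$ for smooth functions $\nu_\pm(\theta)$. We have $\nu_+\ne\nu_-$, since otherwise $U^{*\prime}\perp U^*$, contradicting $g_{11}'=2$.

Equations (11) are now equivalent to
$$\omega^-=\nu_-\theta_\xi\,e_3+\alpha\,\tau_-,\qquad\omega^+=\nu_+\theta_\zeta\,e_3+\beta\,\tau_+ \tag{15}$$
with bounded scalar functions $\alpha$ and $\beta$. The identity $R_{\xi\zeta}=R_{\zeta\xi}$ reads $\omega^-_\zeta-\omega^+_\xi=\omega^-\wedge\omega^+$. By (15), it expresses
$$(\nu_--\nu_+)\,\theta_{\xi\zeta}\,e_3+\alpha_\zeta\,\tau_--\beta_\xi\,\tau_+$$
as a bilinear function of $(\theta_\xi,\alpha)$ and $(\theta_\zeta,\beta)$.

The vectors $e_3,\tau_-,\tau_+$ form a basis. Put $\mathbf f=(\theta_\xi,\alpha,A^\delta)$ and $\mathbf g=(\theta_\zeta,\beta,B^\delta)$. Then this identity and (12) together are equivalent to a system
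$$\mathbf f_\zeta=\mathbf F(\theta)[\mathbf f,\mathbf g],\qquad \mathbf g_\xi=\mathbf G(\theta)[\mathbf f,\mathbf g]. \tag{16}$$
Here $\mathbf F(\theta)$ and $\mathbf G(\theta)$ are bilinear, smooth in $\theta$, and have the same first component.

**Step 5.** We approximate by smooth solutions of (16), keeping $\delta$ fixed. A superscript $r$ denotes mollification at scale $r$ with a nonnegative kernel that is a product of functions of $\xi$ and of $\zeta$.

By (16), $\mathbf f_\zeta$ and $\mathbf g_\xi$ are bounded. On a square of side $O(r)$, and up to errors $O(r)$, it follows that $\mathbf f$ depends only on $\xi$, that $\mathbf g$ depends only on $\zeta$, and that $\theta$ is constant. Because the kernel is a product, $(\theta^r,\mathbf f^r,\mathbf g^r)$ solves (16) up to an error $O(r)$, uniformly on compact subsets of $\Omega_4$.

Take $\chi\in C_c^\infty(\Omega_4)$ equal to $1$ on $\Omega_3$, and solve
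$$\hat{\mathbf f}=\int_{-L}^\zeta\chi\Big\{\mathbf F(\theta^r+\vartheta)[\mathbf f^r+\hat{\mathbf f},\mathbf g^r+\hat{\mathbf g}]-\mathbf f^r_\zeta\Big\}d\zeta',$$
$$\hat{\mathbf g}=\int_{-L}^\xi\chi\Big\{\mathbf G(\theta^r+\vartheta)[\mathbf f^r+\hat{\mathbf f},\mathbf g^r+\hat{\mathbf g}]-\mathbf g^r_\xi\Big\}d\xi',\qquad \vartheta=\int_{-L}^\xi\hat f_1\,d\xi'.$$
The braces are $O(r)$ when the unknowns vanish. Near zero they are Lipschitz in the unknowns, uniformly in $r$. The weighted contraction argument of Step 3 therefore gives, for small $r$, a continuous solution of size $O(r)$.

This solution is smooth, because its difference quotients of each order solve linear Volterra systems with bounded data. The two braces have the same first component, so $\nabla\vartheta=(\hat f_1,\hat g_1)$.

We have obtained a smooth solution $(\theta^r+\vartheta,\mathbf f^r+\hat{\mathbf f},\mathbf g^r+\hat{\mathbf g})$ of (16) on $\Omega_3$. For small $r$, the last components of the two vectors are at least $\delta/8$. Since $\Omega_3$ is simply connected, we can integrate (15) and (10) to obtain smooth fields $\tilde R$ and $\tilde Z$, equal to $R$ and $Z$ at one fixed point. The resulting $(\tilde U,\tilde V)$ satisfies (11) with its own speed $\tilde c$.

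As $r\to0$, the coefficients in (15) and (10) converge boundedly almost everywhere. Hence $\tilde R\to R$ locally uniformly, and $\nabla(\tilde U,\tilde V)\to\nabla(U,V)$ boundedly almost everywhere. The locally uniform limit of $\tilde Z$ is $Z+\delta\bar Z$, for a locally Lipschitz map $\bar Z$ independent of $\delta$.

**Step 6.** Consider the density
$$e=2c\Big(|(U,V)_\xi|^2\,\frac BA+|(U,V)_\zeta|^2\,\frac AB\Big).$$
Let $\delta_j\to0$, and choose $r_j$ sufficiently small. By (13), (14) and dominated convergence, the smooth solutions from Step 5 satisfy
$$(U_j,V_j,Z_j)\to(U,V,Z)\ \text{ uniformly on }\overline\Omega_2,\qquad e_j\to e\ \text{ in }L^1(\Omega_2).$$

For large $j$, the degree of $Z_j$ on $\Omega_2$ at any point of $S_1$ equals that of the homeomorphism $Z$. Since $\det\nabla Z_j>0$, each point of $S_1$ has exactly one preimage in $\Omega_2$. The inverse $\Xi_j:S_1\to\Omega_2$ is smooth and converges uniformly to $\Xi$.

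By (10) and (11), the field $(U_j,V_j)\circ\Xi_j$ satisfies (7) with its own speed $c_j$. It is therefore the gradient of a smooth $u_j\in\mathcal A(S_1)$, and $\nabla u_j\to\nabla u$ uniformly. Writing $\partial^j_\pm=\partial_1\pm c_j\partial_2$, we have
$$\limsup_j\int_S\sum_\pm|\partial^j_\pm\nabla u_j|^2=\limsup_j\int_{\Xi_j(S)}e_j\le\int_{\Xi(\overline S)}e=\int_S\sum_\pm|\partial_\pm\nabla u|^2.$$
Thus $\nabla^2u_j$ is bounded in $L^2(S)$, and $\partial^j_\pm\nabla u_j\rightharpoonup\partial_\pm\nabla u$. The inequality makes this convergence strong. After adding constants, $u_j\to u$ in $H^2(S)$. ∎
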